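\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\mc}{\mathcal}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\SCC}{\mathsf{SCC}^{\mathrm{cof}}_{\mathrm{gap}}}
\begin{document}

\title{Covering with nowhere dense \textsf{P}-sets under forcing axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Martin's Maximum implies that $\omega^{\ast}$ can be covered by nowhere dense \textsf{P}-sets (that is, every ultrafilter on $\omega$ contains a nowhere dense \textsf{P}-filter). We also prove that every model of \textsf{PFA} has a forcing extension in which \textsf{PFA} still holds and there is no such cover. Hence the covering statement is independent of \textsf{PFA}. This answers two problems of Dow.
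\end{abstract}

\section{Introduction}

A closed subset $K$ of a topological space is a \textsf{P}\emph{-set} if it lies in the interior of every $G_{\delta}$ set that contains it. An infinite compact Hausdorff space always has a singleton that is not a \textsf{P}-set. Kunen, van Mill and Mills \cite{KvMM} studied whether such a space may still be the union of its nowhere dense \textsf{P}-sets. They proved that this is impossible if the $\pi$-weight is at most $\omega_{1}$, and they found an example of weight $\omega_{2}$. Much of the later work concerns the space $\omega^{\ast}=\beta\omega\setminus\omega$:

\begin{center}
\textit{When can $\omega^{\ast}$ be covered by nowhere dense \textsf{P}-sets?}
\end{center}

Under Stone duality, the following statements say the same thing:

\begin{enumerate}
\item $\omega^{\ast}$ can be covered by nowhere dense \textsf{P}-sets.

\item Every ultrafilter on $\omega$ contains a nowhere dense \textsf{P}-filter.

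\item Every ultrafilter on $\omega$ is disjoint from some tall \textsf{P}-ideal.
\end{enumerate}

They fail under \textsf{CH}, by the theorem just mentioned, and \textsf{ZFC} does not decide them. These are the earlier results closest to ours:

\begin{theorem}
[Balcar, Frankiewicz, Mills \cite{BFM}]There is a model in which the nowhere dense \textsf{P}-sets cover $\omega^{\ast}$.
\end{theorem}

\begin{theorem}
[Zhu \cite{Zhu}, Brendle, Farkas, Verner \cite{BFV}, Dow \cite{DowFilters}]They cover $\omega^{\ast}$ under Near Coherence of Filters, and also in the Laver model.
\end{theorem}

\begin{theorem}
[Dow \cite{DowFilters}, Dow, Guzm\'{a}n \cite{DG}]They do not cover $\omega^{\ast}$ after adding fewer than $\aleph_{\omega}$ Cohen reals to a model of \textsf{CH}.
\end{theorem}

\begin{theorem}
[Dow \cite{DowCozero}]There is a model of \textsf{MA} $+$ $\mathfrak{c}=\omega_{2}$ in which they do not cover $\omega^{\ast}$.
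\end{theorem}

The last theorem leads to two problems from \cite{DowCozero}, which Dow and Guzm\'{a}n single out at the end of \cite{DG}. Does the Proper Forcing Axiom (\textsf{PFA}) imply that there is no such cover? Is the existence of a cover consistent with \textsf{MA} $+\ \lnot$\textsf{CH}? The purpose of this paper is to solve both.

\begin{theorem}
\label{MainMM}Martin's Maximum (\textsf{MM}) implies that $\omega^{\ast}$ can be covered by nowhere dense \textsf{P}-sets.
\end{theorem}

\begin{theorem}
\label{MainPFA}Assume \textsf{PFA}. There is a $\sigma$-closed forcing that preserves \textsf{PFA} and forces that $\omega^{\ast}$ can not be covered by nowhere dense \textsf{P}-sets.
\end{theorem}

Relative to a supercompact cardinal, then, the first problem has a negative answer, the second has a positive answer, and \textsf{PFA} does not decide the question. For the second problem we show that a measurable cardinal is enough. The cover in Theorem \ref{MainMM} can not come from towers alone, since \textsf{MA} implies that some ultrafilter contains no tower (see \cite{KvMM} and \cite{BFV}).

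After fixing notation and reviewing the results that we quote, in Section \ref{SecLocal} we show that, under \textsf{MA}$_{\omega_{1}}$, an ultrafilter meeting every tall \textsf{P}-ideal satisfies a local chain condition. We also give a criterion for producing a tall \textsf{P}-ideal that an ultrafilter misses. Section \ref{SecSat} contains a short application with large continuum. Section \ref{SecEnd} is the core of the proof of Theorem \ref{MainMM}. There we combine a strong form of Chang's Conjecture with Todor\v{c}evi\'{c}'s coloring of pairs of countable ordinals. The proof is completed in Section \ref{SecMM}. In Section \ref{SecSchemes} we introduce a combinatorial structure on $\omega_{2}$, which is used in Section \ref{SecNo} to build an ultrafilter that meets every tall \textsf{P}-ideal. In Section \ref{SecForce} we add this structure without destroying \textsf{PFA}. Some questions are collected in the last section.

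\section{Notation}

Ultrafilters are non-principal ultrafilters on $\omega$. Ideals on $\omega$ contain the finite sets, and it is convenient to count $\mc{P}(\omega)$ as an ideal. We write $A\subseteq^{\ast}B$ if $A\setminus B$ is finite, and $A\perp B$ if $A\cap B$ is finite. A \emph{pseudounion} of $\mc{A}\subseteq\mc{P}(\omega)$ is a set $B$ such that $A\subseteq^{\ast}B$ for all $A\in\mc{A}$. An ideal is a \textsf{P}\emph{-ideal} if it contains a pseudounion of each of its countable subfamilies. It is \emph{tall} if every infinite set has an infinite subset in the ideal. A family is \emph{centered} if its finite intersections are infinite, and \emph{$\sigma$-centered} if it is a countable union of centered families. For $\mc{A}\subseteq\mc{P}(\omega)$ and $X\subseteq\omega$, define
\[
\mc{A}^{\perp}=\{B\subseteq\omega\mid\forall A\in\mc{A}\ (A\perp B)\},\qquad\mc{A}[X]=\{A\in\mc{A}\mid A\cap X\text{ is infinite}\}.
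\]

The cardinals $\mathfrak{b}$ and $\mathfrak{s}$ are the bounding and splitting numbers (see \cite{Blass}). Under \textsf{MA} both equal $\mathfrak{c}$. We use them through two standard facts:

\begin{enumerate}
\item If $|\mc{A}|<\mathfrak{b}$, then $\mc{A}^{\perp}$ is a \textsf{P}-ideal.

\item If $|\mc{A}|<\mathfrak{s}$, then every infinite set has an infinite subset $X$ that is almost contained in each member of $\mc{A}[X]$.
\end{enumerate}

\section{Review on elementary submodels and forcing axioms}

Fix a sufficiently large regular cardinal $\kappa$ and a well order $\trianglelefteq$ of $\mathsf{H}(\kappa)$. Let $\Sub(\kappa)$ be the set of countable elementary submodels of $(\mathsf{H}(\kappa),\in,\trianglelefteq)$, and let $\delta_{N}=N\cap\omega_{1}$. For $N,N^{\prime}\in\Sub(\kappa)$, we say that $N^{\prime}$ is an \emph{end extension} of $N$, written $N\sqsubseteq N^{\prime}$, if $N\subseteq N^{\prime}$ and $\delta_{N}=\delta_{N^{\prime}}$. In this case $N\cap\gamma=N^{\prime}\cap\gamma$ for all $\gamma\in N\cap\omega_{2}$, because $N$ contains an injection from $\gamma$ into $\omega_{1}$. The union of a countable $\sqsubseteq$-chain is an end extension of each of its members.

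The next form of Chang's Conjecture appears in \cite{TT}. We use the notation of \cite{CoxChang}.

\begin{definition}
$\SCC$ is the statement that for all sufficiently large regular $\kappa$ (and every choice of $\trianglelefteq$), every $N\in\Sub(\kappa)$ and every $\alpha<\omega_{2}$, there is $N^{\prime}\sqsupseteq N$ such that $N^{\prime}\cap\alpha=N\cap\alpha$ and $N^{\prime}\cap[\alpha,\omega_{2})\neq\emptyset$.
\end{definition}

\textsf{MM} is consistent relative to a supercompact cardinal and implies \textsf{PFA} \cite{FMS}. In turn, \textsf{PFA} implies \textsf{MA} and $\mathfrak{c}=2^{\omega_{1}}=\omega_{2}$ (see \cite{Jech}). We will quote the following four theorems.

\begin{theorem}
[see Section 3 of \cite{CoxChang}]\label{MMSCC}\textsf{MM} implies $\SCC$.
\end{theorem}

\begin{theorem}
[Todor\v{c}evi\'{c} \cite{Tod}]\label{Coloring}There is $c:[\omega_{1}]^{2}\longrightarrow\omega$ that takes every value on $[T]^{2}$ for every uncountable $T\subseteq\omega_{1}$.
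\end{theorem}

\begin{theorem}
[Shelah \cite{Shelah}]\label{Diamond}If $2^{\omega_{1}}=\omega_{2}$, then $\Diamond(E)$ holds for every stationary $E\subseteq\omega_{2}$ consisting of ordinals of cofinality $\omega$.
\end{theorem}

\begin{theorem}
[Woodin, proof of Theorem 2.53 in \cite{Woodin}]\label{Woodin}Assume \textsf{PFA}. Let $\mathbb{R}$ be proper, $\chi$ a large regular cardinal and $x\in\mathsf{H}(\chi)$. There are $M\prec\mathsf{H}(\chi)$ of size $\omega_{1}$ with $\omega_{1}\cup\{x,\mathbb{R}\}\subseteq M$ and a filter $G\subseteq\mathbb{R}\cap M$ that meets every dense subset of $\mathbb{R}$ belonging to $M$.
\end{theorem}

Recall also that under \textsf{MA}$_{\omega_{1}}$ we have $2^{\omega_{1}}=\mathfrak{c}$, every ccc partial order of size at most $\omega_{1}$ is $\sigma$-centered, and every centered family of size at most $\omega_{1}$ has an infinite pseudointersection.

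\section{Locally separable ultrafilters\label{SecLocal}}

\begin{definition}
An ultrafilter $\mc{U}$ is \emph{$\lambda$-separable} if for every $\mc{B}\subseteq\mc{P}(\omega)$ of size at most $\lambda$, there is $X\in\mc{U}$ such that $\mc{B}[X]$ is $\sigma$-centered. It is \emph{locally separable} if it is $\omega_{1}$-separable.
\end{definition}

\begin{proposition}
\label{Separable}Let $\lambda<\min\{\mathfrak{b},\mathfrak{s}\}$. An ultrafilter that meets every tall \textsf{P}-ideal is $\lambda$-separable.
\end{proposition}

\begin{proof}
Given $\mc{B}$ of size at most $\lambda$, let $\mc{I}$ be the ideal of all $X$ such that $\mc{B}[X]$ is $\sigma$-centered. It is tall because $\lambda<\mathfrak{s}$, so it remains to see that it is a \textsf{P}-ideal. Let $X_{n}\in\mc{I}$ for $n\in\omega$, and put $\mc{A}=\mc{B}\setminus\bigcup_{n}\mc{B}[X_{n}]$. The sets $X_{n}$ belong to the \textsf{P}-ideal $\mc{A}^{\perp}$, so they have a pseudounion $X\in\mc{A}^{\perp}$. Then $\mc{B}[X]\subseteq\bigcup_{n}\mc{B}[X_{n}]$, and hence $X\in\mc{I}$.
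\end{proof}

The following notions refer to an ultrafilter $\mc{U}$, which will always be clear from the context.

\begin{definition}
Let $\mc{A}\subseteq\mc{P}(\omega)$.

\begin{enumerate}
\item $\mc{A}$ is \emph{separated} if $\mc{A}^{\perp}\cap\mc{U}\neq\emptyset$.

\item $\mc{A}$ is \emph{null} if all its countable subfamilies are separated.
\end{enumerate}
\end{definition}

A null family is disjoint from $\mc{U}$ and generates a null ideal. If $\mc{A}$ is not separated and $X\in\mc{U}$, then $\{A\cap X\mid A\in\mc{A}\}$ is not separated either.

\begin{lemma}
\label{Local}Let $\mc{U}$ be locally separable.

\begin{enumerate}
\item Suppose that $\mc{A}_{\xi}$, for $\xi<\omega_{1}$, are non-separated families of size at most $\omega_{1}$. There are an uncountable $T\subseteq\omega_{1}$ and $A_{\xi}\in\mc{A}_{\xi}$ such that $\{A_{\xi}\mid\xi\in T\}$ is centered.

\item Every null family of size at most $\omega_{1}$ is separated.

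\item Suppose that $\mc{J}_{i}$, for $i<\omega_{1}$, are \textsf{P}-ideals and that $|\mc{B}|\leq\omega_{1}$. There are $W\in\mc{U}$ and $B_{i}\in\mc{J}_{i}$ such that $X\cap W\subseteq^{\ast}B_{i}$ for all $i<\omega_{1}$ and $X\in\mc{J}_{i}\cap\mc{B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first point, let $\mc{B}=\bigcup_{\xi}\mc{A}_{\xi}$ and take $X\in\mc{U}$ such that $\mc{B}[X]$ is $\sigma$-centered. Each $\mc{A}_{\xi}$ meets $\mc{B}[X]$, so uncountably many of them meet the same centered piece.

For the second point, suppose that $\mc{A}=\{A_{\xi}\mid\xi<\omega_{1}\}$ is null and not separated. Choose $X_{\eta}\in\mc{U}\cap\{A_{\xi}\mid\xi<\eta\}^{\perp}$ and apply the first point to the families $\{A\cap X_{\eta}\mid A\in\mc{A}\}$. We get a centered family $\{A_{\xi(\eta)}\cap X_{\eta}\mid\eta\in T\}$ with $T$ uncountable. But if $\eta,\eta^{\prime}\in T$ and $\xi(\eta)<\eta^{\prime}$, then $A_{\xi(\eta)}\perp X_{\eta^{\prime}}$, a contradiction.

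For the third point, choose for each $i$ a $\subseteq^{\ast}$-increasing sequence $\langle B_{i,\xi}\mid\xi<\omega_{1}\rangle$ in $\mc{J}_{i}$ such that each member of $\mc{J}_{i}\cap\mc{B}$ is almost contained in one of its terms. Let $\mc{D}$ consist of all the differences $B_{i,\eta}\setminus B_{i,\xi}$, and take $W\in\mc{U}$ such that $\mc{D}[W]$ is $\sigma$-centered. For each $i$ there is $\xi$ such that $W\perp B_{i,\eta}\setminus B_{i,\xi}$ for all $\eta$, since otherwise $\mc{D}[W]$ would contain an uncountable almost disjoint family. Let $B_{i}=B_{i,\xi}$.
\end{proof}

Our tall \textsf{P}-ideals will be obtained from ideals of the following kind.

\begin{definition}
An ideal $\mc{J}$ is \emph{absorbing} if every countable $\mc{C}\subseteq\mc{P}(\omega)$ has a pseudounion $H(\mc{C})$ such that $B\cap H(\mc{C})\in\mc{J}$ for all $B\in\mc{C}^{\perp}$.
\end{definition}

\begin{proposition}
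\label{Absorbing}Let $\mc{U}$ be an ultrafilter. If some absorbing ideal is null, then $\mc{U}$ is disjoint from a tall \textsf{P}-ideal.
\end{proposition}

\begin{proof}
Let $\mc{J}$ be absorbing and null. Define $\mc{I}$ as the set of all $A\subseteq\omega$ for which there is a countable $\mc{C}\subseteq\mc{J}$ such that $A\cap B\in\mc{J}$ for every $B\in\mc{C}^{\perp}$. This is an ideal containing $\mc{J}$. It is disjoint from $\mc{U}$: given $A$ and $\mc{C}$ as above, we can take $B\in\mc{C}^{\perp}\cap\mc{U}$, and then $A\cap B\in\mc{J}$ shows that $A\notin\mc{U}$.

To see that $\mc{I}$ is tall, split a given infinite set into a countably infinite family $\mc{C}$ of infinite sets, and choose one point of $H(\mc{C})$ from each. The set of chosen points is in $\mc{C}^{\perp}$, so it is in $\mc{J}$.

Finally, let $A_{n}\in\mc{I}$ for $n\in\omega$, and let the countable family $\mc{C}\subseteq\mc{J}$ witness this for all $n$. Put $A=H(\{A_{n}\mid n\in\omega\})$ and $G=H(\mc{C})$. Since $\omega\setminus G\in\mc{C}^{\perp}$, each $A_{n}\setminus G$ is in $\mc{J}$. We claim that $\mc{D}=\mc{C}\cup\{A_{n}\setminus G\mid n\in\omega\}$ witnesses that $A\in\mc{I}$. Let $B\in\mc{D}^{\perp}$. Since $B\in\mc{C}^{\perp}$, we have $B\cap G\in\mc{J}$. Since $B\setminus G\perp A_{n}$ for all $n$, we have $A\cap(B\setminus G)\in\mc{J}$. Therefore $A\cap B\in\mc{J}$.
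\end{proof}

\section{Covering with nowhere dense P-sets from a saturated ideal\label{SecSat}}

Separability gives information about small families, while an absorbing ideal must deal with $\mathfrak{c}$ many countable families at once. A compactness principle is needed to pass from one to the other. We begin with a case in which this passage is simple.

\begin{theorem}
[\textsf{MA}]\label{Saturated}Suppose that there is a proper $\sigma$-ideal $\mc{S}$ on $\mathfrak{c}$ that contains the bounded sets and such that every family of pairwise disjoint sets outside $\mc{S}$ is countable. Then $\omega^{\ast}$ can be covered by nowhere dense \textsf{P}-sets.
\end{theorem}

\begin{proof}
Assume that $\mc{U}$ meets every tall \textsf{P}-ideal. Write $\mc{P}(\omega)$ as an increasing union of families $\mc{B}_{\alpha}$, for $\alpha<\mathfrak{c}$, each of size less than $\mathfrak{c}$. By Proposition \ref{Separable}, there are $X_{\alpha}\in\mc{U}$ and centered families $\mc{F}_{\alpha,n}$ with $\mc{B}_{\alpha}[X_{\alpha}]=\bigcup_{n}\mc{F}_{\alpha,n}$. Define
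\[
\mc{J}=\{A\subseteq\omega\mid\{\alpha\mid A\cap X_{\alpha}\text{ is infinite}\}\in\mc{S}\}.
\]
This ideal is null because $\mc{S}$ is a proper $\sigma$-ideal. By Proposition \ref{Absorbing} it is not absorbing. Hence there is a countable $\mc{C}$ such that for each $B\in\mc{C}^{\perp}$, some member of $\mc{C}^{\perp}\setminus\mc{J}$ is disjoint from $B$. As $\mc{C}^{\perp}$ is a \textsf{P}-ideal, we can recursively find pairwise almost disjoint sets $D_{\xi}\in\mc{C}^{\perp}\setminus\mc{J}$ for $\xi<\omega_{1}$. For each $\xi$ there is $n$ such that $\{\alpha\mid D_{\xi}\in\mc{F}_{\alpha,n}\}\notin\mc{S}$. Uncountably many $\xi$ share the same $n$, and the corresponding subsets of $\mathfrak{c}$ are pairwise disjoint. This is a contradiction.
\end{proof}

If $\mu$ is measurable and we force \textsf{MA} $+$ $\mathfrak{c}=\mu$ with a ccc partial order, then the dual ideal of a measure on $\mu$ generates an ideal as in the theorem (this is due to Prikry, see Chapter 22 of \cite{Jech}). We get:

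\begin{corollary}
Relative to a measurable cardinal, it is consistent with \textsf{MA} $+\ \lnot$\textsf{CH} that $\omega^{\ast}$ can be covered by nowhere dense \textsf{P}-sets.
\end{corollary}

There is no such ideal on $\omega_{2}$, so a different idea is required under \textsf{PFA}.

\section{On end extensions of countable elementary submodels\label{SecEnd}}

Throughout this section we assume $\SCC$ and $\mathfrak{b}=\mathfrak{c}=\omega_{2}$. We fix a locally separable ultrafilter $\mc{U}$ and an increasing sequence $\langle\mc{B}_{\gamma}\mid\gamma<\omega_{2}\rangle$ of families of size at most $\omega_{1}$ whose union is $\mc{P}(\omega)$. Our goal is the following diagonalization theorem.

\begin{theorem}
\label{Diagonal}Let $\mc{K}(\alpha,t)\subseteq\mc{P}(\omega)$, for $\alpha,t<\omega_{2}$, have the following properties:

\begin{enumerate}
\item $\mc{K}(\alpha,t)\subseteq\mc{K}(\beta,s)$ whenever $\alpha\leq\beta$ and $s\leq t$.

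\item For every $\alpha$ there is $t$ such that $\mc{K}(\alpha,t)$ is null.
\end{enumerate}

\noindent Then there is $g:\omega_{2}\longrightarrow\omega_{2}$ such that $\bigcup_{\alpha<\omega_{2}}\mc{K}(\alpha,g(\alpha))$ is null.
\end{theorem}

Fix families $\mc{K}(\alpha,t)$ as in the theorem. We first record local separability in a function on ordinals.

\begin{lemma}
\label{Sigma}There are sets $W_{\varepsilon}\in\mc{U}$, for $\varepsilon<\omega_{2}$, and a function $\sigma:(\omega_{2})^{3}\longrightarrow\omega_{2}$ such that whenever $\beta,\gamma<\varepsilon$ and $\cf(\gamma)=\omega_{1}$, the following hold:

\begin{enumerate}
\item $\sigma(\beta,\gamma,\varepsilon)<\gamma$.

\item If $X\in\mc{B}_{\varepsilon}$ and $X\in(\mc{K}(\beta,t)\cap\mc{B}_{\gamma})^{\perp}$ for some $t<\gamma$, then
\[
X\cap W_{\varepsilon}\in(\mc{K}(\beta,\sigma(\beta,\gamma,\varepsilon))\cap\mc{B}_{\gamma})^{\perp}.
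\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mc{J}(\beta,\gamma)=\bigcup_{t<\gamma}(\mc{K}(\beta,t)\cap\mc{B}_{\gamma})^{\perp}$. This is an increasing union of \textsf{P}-ideals, so it is a \textsf{P}-ideal when $\cf(\gamma)=\omega_{1}$. Given $\varepsilon$, apply Lemma \ref{Local}(3) to $\mc{B}_{\varepsilon}$ and to these \textsf{P}-ideals for $\beta,\gamma<\varepsilon$. We get $W_{\varepsilon}\in\mc{U}$ and sets $B(\beta,\gamma)\in\mc{J}(\beta,\gamma)$. Let $\sigma(\beta,\gamma,\varepsilon)$ be an ordinal $t<\gamma$ such that $B(\beta,\gamma)\in(\mc{K}(\beta,t)\cap\mc{B}_{\gamma})^{\perp}$.
\end{proof}

\begin{definition}
Let $N\in\Sub(\kappa)$ and $A\subseteq\omega$. We say that $N$ \emph{hides} $A$ if there is $\varepsilon_{0}<\omega_{2}$ such that $A\perp W_{\varepsilon}$ whenever $N\sqsubseteq N^{\prime}$ and $\varepsilon\in N^{\prime}\cap[\varepsilon_{0},\omega_{2})$.
\end{definition}

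If $N$ hides $A$, then so does every end extension of $N$. Moreover, the family of sets hidden by $N$ is null, because $N$ has end extensions containing arbitrarily large ordinals $\varepsilon<\omega_{2}$.

\begin{lemma}
\label{Hide}Suppose that the conclusion of Theorem \ref{Diagonal} fails. Let $\mc{R}\subseteq\Sub(\kappa)$ be a non-empty set of at most $\omega_{1}$ models, each containing $\sigma$. There is a non-separated family $\{A_{k}\mid k\in\omega\}$ such that for every $N\in\mc{R}$ and every $k\in\omega$, some end extension of $N$ hides $A_{k}$.
\end{lemma}

\begin{proof}
For $N\in\mc{R}$ and $\alpha<\omega_{2}$, choose $N_{\alpha}\sqsupseteq N$ that meets $[\alpha,\omega_{2})$. Choose $g(\alpha)<\omega_{2}$ such that $N_{\alpha}\cap\omega_{2}\subseteq g(\alpha)$ for all $N\in\mc{R}$. By hypothesis there are ordinals $\alpha_{k}$ and sets $D_{k}\in\mc{K}(\alpha_{k},g(\alpha_{k}))$ such that $\{D_{k}\mid k\in\omega\}$ is not separated. Let $\beta^{\ast}=\sup_{k}g(\alpha_{k})$, and take $t\geq\beta^{\ast}$ such that $\mc{K}(\beta^{\ast},t)$ is null and all the $D_{k}$ are in $\mc{B}_{t}$.

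We now extend each model a second time, leaving a gap. For $N\in\mc{R}$ and $k\in\omega$, use $\SCC$ to find $N^{k}\sqsupseteq N_{\alpha_{k}}$ such that
\[
\gamma(N,k)=\min\left((N^{k}\cap\omega_{2})\setminus N_{\alpha_{k}}\right)
\]
exists and is larger than $t$. Then $N^{k}\cap\gamma(N,k)\subseteq g(\alpha_{k})$ and $g(\alpha_{k})<\gamma(N,k)$. By elementarity, $\gamma(N,k)$ has cofinality $\omega_{1}$. Let $\gamma^{\ast}<\omega_{2}$ be above all the ordinals $\gamma(N,k)$. By Lemma \ref{Local}(2), there is
\[
X\in\mc{U}\cap(\mc{K}(\beta^{\ast},t)\cap\mc{B}_{\gamma^{\ast}})^{\perp}.
\]
Define $A_{k}=D_{k}\cap X$. The family $\{A_{k}\mid k\in\omega\}$ is not separated.

We check that $N^{k}$ hides $A_{k}$. Write $\gamma=\gamma(N,k)$, pick $\beta\in N_{\alpha_{k}}\cap[\alpha_{k},\omega_{2})$ and take $\varepsilon_{0}>\gamma$ with $X\in\mc{B}_{\varepsilon_{0}}$. Let $N^{k}\sqsubseteq N^{\prime}$ and $\varepsilon\in N^{\prime}\cap[\varepsilon_{0},\omega_{2})$. The ordinal $s=\sigma(\beta,\gamma,\varepsilon)$ belongs to $N^{\prime}\cap\gamma=N^{k}\cap\gamma$, so $s<g(\alpha_{k})$. It follows that
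\[
D_{k}\in\mc{K}(\beta,s)\cap\mc{B}_{\gamma}.
\]
On the other hand, $\beta<\beta^{\ast}$ and $\gamma<\gamma^{\ast}$, so $X\in(\mc{K}(\beta,t)\cap\mc{B}_{\gamma})^{\perp}$. Since $t<\gamma$, Lemma \ref{Sigma} yields $X\cap W_{\varepsilon}\perp D_{k}$. In other words, $A_{k}\perp W_{\varepsilon}$.
\end{proof}

The lemma lets each model hide whichever $A_{k}$ we prescribe. We will make these choices according to a strong coloring.

\medskip

\begin{proof}
[Proof of Theorem \ref{Diagonal}]Suppose that the conclusion fails, and let $c$ be as in Theorem \ref{Coloring}. By recursion on $\xi<\omega_{1}$, we construct models $N_{\xi}^{\eta}$, for $\xi\leq\eta<\omega_{1}$, and sets $A_{\xi,k}$, for $k\in\omega$, such that:

\begin{enumerate}
\item $\sigma\in N_{0}^{\eta}$, and $\langle N_{\xi}^{\eta}\mid\xi\leq\eta\rangle$ is $\sqsubseteq$-increasing.

\item $\{A_{\xi,k}\mid k\in\omega\}$ is not separated.

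\item $N_{\xi+1}^{\eta}$ hides $A_{\xi,c(\xi,\eta)}$ whenever $\xi<\eta$.
\end{enumerate}

At limit steps we take unions. To pass from $\xi$ to $\xi+1$, we apply Lemma \ref{Hide} to $\mc{R}=\{N_{\xi}^{\eta}\mid\xi<\eta<\omega_{1}\}$.

For each $\eta$, the model $N_{\eta}^{\eta}$ hides every member of the countable family $\{A_{\xi,c(\xi,\eta)}\mid\xi<\eta\}$. Choose $X_{\eta}\in\mc{U}$ almost disjoint from all of them. Apply Lemma \ref{Local}(1) to the families $\{A_{\eta,k}\cap X_{\eta}\mid k\in\omega\}$. After shrinking, we have an uncountable $T$ and a single $k$ such that $\{A_{\eta,k}\cap X_{\eta}\mid\eta\in T\}$ is centered. Take $\xi<\eta$ in $T$ with $c(\xi,\eta)=k$. Then $A_{\xi,k}\perp X_{\eta}$, which is a contradiction.
\end{proof}

\section{Covering with nowhere dense P-sets under MM\label{SecMM}}

\begin{theorem}
\label{CoverSCC}Assume $\SCC$ and $\mathfrak{b}=\mathfrak{s}=\mathfrak{c}=\omega_{2}$. Then $\omega^{\ast}$ can be covered by nowhere dense \textsf{P}-sets.
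\end{theorem}

\begin{proof}
Assume that $\mc{U}$ meets every tall \textsf{P}-ideal. By Proposition \ref{Separable} it is locally separable. Let $\langle\mc{B}_{t}\mid t<\omega_{2}\rangle$ be as in the previous section, and list the countable subfamilies of $\mc{P}(\omega)$ as $\{\mc{C}_{x}\mid x<\omega_{2}\}$. Define
\[
\mc{D}(x,t)=\mc{C}_{x}^{\perp}\cap(\mc{C}_{x}^{\perp}\cap\mc{B}_{t})^{\perp},\qquad\mc{K}(Y,t)=\bigcup_{x\in Y}\mc{D}(x,t)\quad\text{for }Y\subseteq\omega_{2}.
\]
These families increase with $Y$ and decrease with $t$.

\begin{claim}
For every $\alpha<\omega_{2}$ there is $t<\omega_{2}$ such that $\mc{K}(\alpha,t)$ is null.
\end{claim}

We first prove this with a countable set $Y$ in place of $\alpha$. If it fails, we can recursively find an increasing sequence $\langle t_{\xi}\mid\xi<\omega_{1}\rangle$ and countable non-separated families $\mc{A}_{\xi}\subseteq\mc{K}(Y,t_{\xi})\cap\mc{B}_{t_{\xi+1}}$. By Lemma \ref{Local}(1) and the countability of $Y$, there are $x\in Y$, $\xi<\eta$, $A_{\xi}\in\mc{A}_{\xi}\cap\mc{D}(x,t_{\xi})$ and $A_{\eta}\in\mc{D}(x,t_{\eta})$ such that $A_{\xi}\cap A_{\eta}$ is infinite. This is impossible, since $A_{\xi}\in\mc{C}_{x}^{\perp}\cap\mc{B}_{t_{\eta}}$.

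Now write $\alpha$ as an increasing union of countable sets $Y_{\nu}$, for $\nu<\omega_{1}$, and take one $t<\omega_{2}$ such that every $\mc{K}(Y_{\nu},t)$ is null. Each countable subfamily of $\mc{K}(\alpha,t)$ is contained in one of these families. The claim follows.

By Theorem \ref{Diagonal}, there is $g$ such that $\bigcup_{\alpha}\mc{K}(\alpha,g(\alpha))$ generates a null ideal $\mc{J}$. We show that $\mc{J}$ is absorbing. Given $x<\omega_{2}$, let $t=g(x+1)$. The \textsf{P}-ideal $(\mc{C}_{x}^{\perp}\cap\mc{B}_{t})^{\perp}$ includes $\mc{C}_{x}$, so it contains a pseudounion $H$ of $\mc{C}_{x}$. For every $B\in\mc{C}_{x}^{\perp}$ we have $B\cap H\in\mc{D}(x,t)\subseteq\mc{J}$. By Proposition \ref{Absorbing}, $\mc{U}$ is disjoint from a tall \textsf{P}-ideal, contrary to our assumption.
\end{proof}

Theorem \ref{MainMM} follows from Theorems \ref{MMSCC} and \ref{CoverSCC}.

\section{On schemes of intervals\label{SecSchemes}}

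We turn to Theorem \ref{MainPFA}. From now on, an \emph{interval} is a set of ordinals $e=[\alpha,\beta]$ with $\alpha<\beta$. We write $e<e^{\prime}$ if $\max e<\min e^{\prime}$. A \emph{chain} is a $<$-increasing sequence of intervals of length $\omega_{1}$. The supremum of a sequence of intervals is the supremum of their endpoints.

\begin{definition}
Let $\gamma\leq\omega_{2}$. A \emph{prescheme of length $\gamma$} consists of a set $E\subseteq\gamma$ and sequences $\langle L_{\delta}\mid\delta\in E\rangle$ and $\langle C_{s}\mid s<\gamma\rangle$ such that:

\begin{enumerate}
\item Every $\delta\in E$ has cofinality $\omega$, and $L_{\delta}$ is a countable cofinal subset of $\delta$.

\item $C_{0}=\emptyset$ and $C_{s+1}=\{s\}$. If $s$ is a limit, then $C_{s}$ is a club in $s$ of order type $\cf(s)$.

\item If $\cf(s)=\omega_{1}$, then $C_{s}\cap E=\emptyset$.

\item If $r<s$ both have cofinality $\omega_{1}$, then $C_{r}\cap C_{s}$ is finite.
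\end{enumerate}
\end{definition}

For $\alpha<s$, write $s(\alpha)=\min(C_{s}\setminus\alpha)$. This is the first step of the walk from $s$ to $\alpha$, in the sense of \cite{Tod}. By recursion on $s<\gamma$ we define a set $\mc{E}_{s}$ of intervals contained in $[0,s]$. We put $e\in\mc{E}_{s}$ if one of the following holds:

\begin{enumerate}
\item[(a)] $s\in E$ and both endpoints of $e$ are in $L_{s}\cup\{s\}$.

\item[(b)] $\min e<s$ and $e\in\mc{E}_{s(\min e)}$.
\end{enumerate}

\noindent Let $\mc{Z}_{s}$ be the set of intervals contained in $[0,s]$ that are not in $\mc{E}_{s}$.

\begin{definition}
A prescheme of length $\gamma$ is a \emph{scheme} if for every $s<\gamma$ of cofinality $\omega_{1}$, there is $f:\mc{E}_{s}\longrightarrow\omega$ that is finite-to-one on $\mc{E}_{s}\cap\mc{Z}_{r}$ for each $r<s$. We call $f$ a \emph{witness at} $s$.
\end{definition}

A scheme remains a scheme in any larger model with the same $\omega_{1}$.

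\begin{lemma}
\label{Basic}In a prescheme of length $\gamma$, the following hold for all $s<\gamma$:

\begin{enumerate}
\item If $\delta\in E$ and $\delta\leq s$, there is $\lambda<\delta$ such that $\mc{E}_{s}$ contains every interval with both endpoints in $(L_{\delta}\cup\{\delta\})\setminus\lambda$.

\item Each ordinal belongs to only countably many members of $\mc{E}_{s}$.

\item If $r\leq s$, then $\mc{E}_{s}\cap\mc{Z}_{r}$ and $\mc{E}_{r}\cap\mc{Z}_{s}$ are countable.
\end{enumerate}
\end{lemma}

\begin{proof}
Each point is proved by induction on $s$. The first is clear for $s=\delta$. If $s>\delta$, then $C_{s}\cap\delta$ is bounded in $\delta$ (for $\cf(s)=\omega_{1}$, this is because $\delta\notin C_{s}$). Thus $s(\alpha)=s(\delta)$ for all large enough $\alpha<\delta$, and we apply the inductive hypothesis to $s(\delta)$.

For the second point, clause (a) contributes countably many intervals. If $e$ is given by clause (b) and $\alpha\in e$, then $\alpha\leq s(\min e)$, so $s(\alpha)=s(\min e)$ and $e\in\mc{E}_{s(\alpha)}$.

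For the third point, we may assume that $r<s$. The set $T=\{s(\alpha)\mid\alpha\leq r\}$ is a countable subset of $s$. Apart from the intervals given by (a), every member of $\mc{E}_{s}\cap\mc{Z}_{r}$ is in $\mc{E}_{t}\cap\mc{Z}_{r}$ for some $t\in T$. If $e\in\mc{E}_{r}\cap\mc{Z}_{s}$ and $t=s(\min e)\in T$, then either $t\in e$ or $e\in\mc{E}_{r}\cap\mc{Z}_{t}$. We conclude by the second point and the inductive hypothesis for $\max\{r,t\}$.
\end{proof}

\begin{lemma}
\label{Thin}Let $\langle D_{i}\mid i<\omega_{1}\rangle$ be pairwise disjoint finite subsets of $\mc{E}_{s}$. After passing to an uncountable subsequence, we can write $D_{i}=\{e_{i}^{l}\mid l<m\}$ in such a way that:

\begin{enumerate}
\item $\langle e_{i}^{l}\mid i<\omega_{1}\rangle$ is a chain for each $l<m$.

\item If $i\neq j$, then every interval in $D_{i}$ is disjoint from every interval in $D_{j}$.
\end{enumerate}
\end{lemma}

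\begin{proof}
Given an uncountable $A\subseteq\mc{E}_{s}$, let $\beta$ be least such that uncountably many members of $A$ begin below $\beta$. By Lemma \ref{Basic}(2), $\beta$ has cofinality $\omega_{1}$ and belongs to only countably many members of $A$. So every final segment of $\beta$ includes uncountably many members of $A$. After fixing the size of the $D_{i}$, this allows us to arrange the first point, one coordinate at a time.

Let $\beta_{l}$ be the supremum of the $l$-th chain. Discarding countably many indices, we may assume that $e_{i}^{l}$ lies above $\beta_{k}$ whenever $\beta_{k}<\beta_{l}$. Now each of our intervals meets only countably many of the others, and a further thinning gives the second point.
\end{proof}

\section{No covering with nowhere dense P-sets\label{SecNo}}

For this section we fix a scheme of length $\omega_{2}$. As in \cite{DowFilters} and \cite{DG}, we will select one member from each tall \textsf{P}-ideal and prove that the selected sets form a centered family. The scheme specifies the intersections that we keep infinite.

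\begin{definition}
A \emph{clique} is a finite set $F$ of pairwise disjoint intervals in $\omega_{2}$ such that $e\in\mc{E}_{\min e^{\prime}}$ whenever $e<e^{\prime}$ are in $F$. For $s<\omega_{2}$, let $\mathbb{Q}_{s}$ be the set of cliques contained in $\mc{E}_{s}$, ordered by reverse inclusion.
\end{definition}

\begin{lemma}
\label{Cliques}Each $\mathbb{Q}_{s}$ is ccc.
\end{lemma}

\begin{proof}
Take $\gamma>s$ of cofinality $\omega_{1}$ and a witness $f$ at $\gamma$. Given $F_{i}\in\mathbb{Q}_{s}$ for $i<\omega_{1}$, we may assume that they form a $\Delta$-system with root $R$, and that the sets $D_{i}=F_{i}\setminus R$ are as in Lemma \ref{Thin}. By Lemma \ref{Basic}(3), we may also assume that $D_{i}\subseteq\mc{E}_{\gamma}$, and then that $f$ is bounded on $\bigcup_{i}D_{i}$. Consequently, each set $Z^{i}=\bigcup_{e\in D_{i}}\mc{Z}_{\min e}$ meets only finitely many of the $D_{j}$. Thin out so that $Z^{i}\cap D_{j}=\emptyset$ for $i<j$, and then choose $i<\omega$ with $Z^{\omega}\cap D_{i}=\emptyset$. The set $F_{i}\cup F_{\omega}$ is a clique.
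\end{proof}

\begin{theorem}
[\textsf{MA}$_{\omega_{1}}$ $+$ $\mathfrak{c}=\omega_{2}$]\label{NoCover}If there is a scheme of length $\omega_{2}$ whose set $E$ is stationary, then some ultrafilter meets every tall \textsf{P}-ideal.
\end{theorem}

\begin{proof}
By Theorem \ref{Diamond}, there are functions $h_{\delta}:\delta\longrightarrow\mc{P}(\omega)$, for $\delta\in E$, such that every $h:\omega_{2}\longrightarrow\mc{P}(\omega)$ extends one of them. We define a set $A_{e}\subseteq\omega$ for each interval $e$ in $\omega_{2}$, by recursion on $\max e$. We use the notation $A_{F}=\bigcap_{e\in F}A_{e}$, with $A_{\emptyset}=\omega$, and
\[
\mc{F}_{\alpha}=\{A_{F}\mid F\in\mathbb{Q}_{\alpha}\text{ and }\max e<\alpha\text{ for all }e\in F\}.
\]
Let $e=[\alpha,\delta]$. If $\delta\in E$ and $h_{\delta}(\alpha)$ has infinite intersection with every member of $\mc{F}_{\alpha}$, put $A_{e}=h_{\delta}(\alpha)$. Otherwise put $A_{e}=\omega$.

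For every clique $F$, the set $A_{F}$ is infinite. This follows by induction on $|F|$, since if $e=[\alpha,\delta]$ is the last interval of $F$, then $A_{F\setminus\{e\}}\in\mc{F}_{\alpha}$. By Lemma \ref{Cliques} and \textsf{MA}$_{\omega_{1}}$, each $\mathbb{Q}_{\alpha}$ is $\sigma$-centered. Hence $\mc{F}_{\alpha}$ is a $\sigma$-centered family of size at most $\omega_{1}$.

Let $\mc{I}$ be a tall \textsf{P}-ideal and $\alpha<\omega_{2}$. Each of the countably many centered pieces of $\mc{F}_{\alpha}$ has an infinite pseudointersection, which can be taken in $\mc{I}$ by tallness. Let $h(\alpha)\in\mc{I}$ be a pseudounion of these sets. Then $h(\alpha)$ has infinite intersection with every member of $\mc{F}_{\alpha}$. Choose $\delta=\delta(\mc{I})\in E$ such that $h$ extends $h_{\delta}$. We have $A_{[\alpha,\delta]}\in\mc{I}$ for all $\alpha<\delta$. Let $B_{\mc{I}}\in\mc{I}$ be a pseudounion of $\{A_{[\alpha,\delta]}\mid\alpha\in L_{\delta}\}$.

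It remains to show that the sets $B_{\mc{I}}$ form a centered family. Given finitely many ideals, list the corresponding ordinals without repetition as $\delta_{0}<\dots<\delta_{m}$. Using Lemma \ref{Basic}(1), choose $\alpha_{m},\alpha_{m-1},\dots,\alpha_{0}$, in this order, such that:

\begin{enumerate}
\item $\alpha_{j}\in L_{\delta_{j}}$, and $\delta_{j-1}<\alpha_{j}$ if $j>0$.

\item $[\alpha_{j},\delta_{j}]\in\mc{E}_{\alpha_{l}}$ whenever $j<l\leq m$.
\end{enumerate}

Then $F=\{[\alpha_{j},\delta_{j}]\mid j\leq m\}$ is a clique, and the infinite set $A_{F}$ is almost contained in $B_{\mc{I}}$ for each of the given ideals.
\end{proof}

\section{Forcing a scheme and preserving PFA\label{SecForce}}

We will add a scheme by initial segments. The outline is that of the theorem of Beaudoin and Magidor that \textsf{PFA} is consistent with a non-reflecting stationary subset of $\omega_{2}$ (see \cite{Beaudoin} and \cite{CoxAxioms}). The new work lies in extending a scheme past an ordinal of cofinality $\omega_{1}$. We start with the club, using a variant of the usual argument against club guessing.

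\begin{lemma}
[\textsf{MA}$_{\omega_{1}}$]\label{Club}Consider a prescheme of length $\gamma<\omega_{2}$, where $\cf(\gamma)=\omega_{1}$. There is a proper forcing that adds a club in $\gamma$, of order type $\omega_{1}$, whose intersection with $C_{r}$ is finite for every $r<\gamma$ of cofinality $\omega_{1}$. Under \textsf{PFA} such a club exists.
\end{lemma}

\begin{proof}
Fix a club in $\gamma$ of order type $\omega_{1}$ and identify it with $\omega_{1}$. The traces of the relevant sets $C_{r}$ form a family $\mc{A}$ of at most $\omega_{1}$ countable closed subsets of $\omega_{1}$, with pairwise finite intersections.

Note that every uncountable $D\subseteq\omega_{1}$ has a countable subset that is not covered by finitely many members of $\mc{A}$. Otherwise, for each $\xi<\omega_{1}$, only finitely many members of $\mc{A}$ would have infinite intersection with $D\cap\xi$. These finite sets increase with $\xi$, so they are eventually equal to some $F$. But then the first $\omega$ elements of $D\setminus\bigcup F$ can not be covered by finitely many members of $\mc{A}$.

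Force with the countable closed subsets of $\omega_{1}$ that have finite intersection with each member of $\mc{A}$, ordered by end extension. We only need to prove properness. Let $N$ be a countable elementary submodel of a large $\mathsf{H}(\chi)$ containing $\mc{A}$ and a condition $p$.

Suppose that $q\in N$ is a condition, $\mc{D}\in N$ is dense and $F\subseteq\mc{A}$ is finite. We claim that $q$ has an extension $q^{\prime}\in\mc{D}\cap N$ such that $(q^{\prime}\setminus q)\cap\bigcup F=\emptyset$. In $N$, take a continuous $\in$-chain $\langle M_{\xi}\mid\xi<\omega_{1}\rangle$ of countable elementary submodels of a suitable $\mathsf{H}(\lambda)$, all containing $\mc{A}$, $q$ and $\mc{D}$. By the observation above and elementarity, there is $\xi<\delta_{N}$ with $\delta_{M_{\xi}}\notin\bigcup F$. Since $\bigcup F$ is closed, it misses $[\alpha,\delta_{M_{\xi}}]$ for some $\alpha<\delta_{M_{\xi}}$ above $q$. Any extension of $q\cup\{\alpha\}$ in $\mc{D}\cap M_{\xi}$ is as claimed.

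Now consider the pairs $(q,F)$, where $q\in N$ extends $p$ and $F\subseteq\mc{A}$ is finite. Put $(q^{\prime},F^{\prime})\leq(q,F)$ if $q^{\prime}$ extends $q$, $F\subseteq F^{\prime}$ and $(q^{\prime}\setminus q)\cap\bigcup F=\emptyset$. This order is $\sigma$-centered. By the claim and \textsf{MA}$_{\omega_{1}}$, it has a filter whose first coordinates meet every dense set in $N$ and whose second coordinates cover $\mc{A}$. The union of the first coordinates, together with the point $\delta_{N}$, is an $N$-generic condition extending $p$.
\end{proof}

Next we look for a witness. For the following two lemmas, fix a prescheme of length $\gamma+1<\omega_{2}$, where $\cf(\gamma)=\omega_{1}$, whose restriction to $\gamma$ is a scheme. An \emph{accumulation point} of a set of intervals is the supremum of a $<$-increasing $\omega$-sequence of its members.

\begin{lemma}
\label{Bounded}Every chain in $\mc{E}_{\gamma}$ with supremum $\beta<\gamma$ has an uncountable subchain $A$ such that $A\cap\mc{Z}_{s}$ has only finitely many accumulation points for each $s<\gamma$.
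\end{lemma}

\begin{proof}
By Lemma \ref{Basic}(3), we can take $A\subseteq\mc{E}_{\beta}$. We can also arrange that a witness at $\beta$ is constant on $A$, and that there is a point of $C_{\beta}$ between any two members of $A$. Then $A\cap\mc{Z}_{s}$ is finite for $s\leq\beta$, and all accumulation points of $A$ are in $C_{\beta}$.

We continue by induction on $s>\beta$. Let $\delta$ be an accumulation point of $A\cap\mc{Z}_{s}$. If $C_{s}\cap\delta$ is cofinal in $\delta$, then $\cf(s)=\omega_{1}$ and $\delta$ belongs to the finite set $C_{s}\cap C_{\beta}$. Otherwise, let $t=s(\delta)$. We have $s(\alpha)=t$ for all large enough $\alpha<\delta$, so by clause (b), $\delta$ is an accumulation point of $A\cap\mc{Z}_{t}$. This implies that $t>\beta$, and hence $t=s(\beta)$. By the inductive hypothesis for $s(\beta)$, there are only finitely many such $\delta$.
\end{proof}

Chains that are cofinal in $\gamma$ require an additional hypothesis. Call a set of intervals \emph{small} if it is covered by finitely many of the sets $\mc{Z}_{s}$ with $s<\gamma$. Call a family $\mc{F}$ of finite sets of intervals in $\gamma$ \emph{cofinal} if for every $\alpha<\gamma$, some $F\in\mc{F}$ has all its intervals above $\alpha$. The following property depends only on the scheme of length $\gamma$:

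\begin{itemize}
\item[$(\ast)$] Every cofinal family has a countable subfamily $\mc{F}_{0}$ such that each small set is disjoint from some member of $\mc{F}_{0}$.
\end{itemize}

\begin{lemma}
\label{Witness}Assume that $E$ is bounded in $\gamma$ or that $(\ast)$ holds. Then there is a ccc forcing that adds a witness at $\gamma$. Under \textsf{MA}$_{\omega_{1}}$ such a witness exists.
\end{lemma}

\begin{proof}
For finite $a\subseteq\gamma$, write $Z(a)=\bigcup_{s\in a}\mc{Z}_{s}$. A condition is a pair $(f,a)$, where $f$ is a finite partial function from $\mc{E}_{\gamma}$ to $\omega$ and $a\subseteq\gamma$ is finite. Put $(f^{\prime},a^{\prime})\leq(f,a)$ if $f\subseteq f^{\prime}$, $a\subseteq a^{\prime}$ and $f^{\prime}(e)\geq|a|$ for all $e\in Z(a)\cap\operatorname{dom}(f^{\prime})\setminus\operatorname{dom}(f)$. It is dense to have a given interval in the domain, to have a given ordinal in $a$, and to have $|a|$ above a given number. A filter that meets these $\omega_{1}$ dense sets produces a witness.

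Let $(f_{i},a_{i})$ be conditions, for $i<\omega_{1}$. We may assume that the domains form a $\Delta$-system with root $R$, that the functions agree on $R$, and that the sets $D_{i}=\operatorname{dom}(f_{i})\setminus R=\{e_{i}^{l}\mid l<m\}$ are as in Lemma \ref{Thin}. We may further assume that those of the $m$ chains that are bounded in $\gamma$ satisfy the conclusion of Lemma \ref{Bounded}. By Lemma \ref{Basic}(3), we can also arrange that $D_{j}\cap Z(a_{i})=\emptyset$ for $i<j$. It is enough to find $i<j$ with $D_{i}\cap Z(a_{j})=\emptyset$, since then $(f_{i}\cup f_{j},a_{i}\cup a_{j})$ is a common extension.

Let $D_{i}^{\prime}$ be the part of $D_{i}$ that comes from the chains cofinal in $\gamma$. If $E$ is bounded, there are no such chains, since every interval in $\mc{E}_{\gamma}$ ends at or below a point of $E$. Otherwise we can apply $(\ast)$ successively to tails of $\langle D_{i}^{\prime}\mid i<\omega_{1}\rangle$. In both cases there is $j<\omega_{1}$ such that, for every small $Z$, the set $\{i<j\mid D_{i}^{\prime}\cap Z=\emptyset\}$ has order type at least $\omega^{2}$. On the other hand, by Lemma \ref{Bounded}, the set $\{i\mid(D_{i}\setminus D_{i}^{\prime})\cap Z\neq\emptyset\}$ has only finitely many limit points, so its order type is less than $\omega^{2}$. Taking $Z=Z(a_{j})$, we find the required $i$.
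\end{proof}

For the rest of the section, assume that \textsf{PFA} holds in $V$ and let $\gamma=\omega_{2}^{V}$.

\begin{definition}
$\mathbb{P}$ is the set of schemes of successor length less than $\omega_{2}$, ordered by end extension.
\end{definition}

\begin{lemma}
\label{Poset}The forcing $\mathbb{P}$ has the following properties:

\begin{enumerate}
\item It is $\sigma$-closed, and every condition has extensions of arbitrarily large length below $\omega_{2}$.

\item Let $N$ be a countable elementary submodel of a large $\mathsf{H}(\chi)$, let $p\in\mathbb{P}\cap N$ and let $\delta=\sup(N\cap\omega_{2})$. Then $p$ has extensions $p_{0}$ and $p_{1}$ of length $\delta+1$ that belong to every dense open set in $N$, such that $\delta\notin E$ in $p_{0}$, while $\delta\in E$ and $L_{\delta}=N\cap\omega_{2}$ in $p_{1}$.

\item In $V^{\mathbb{P}}$ and in each of its proper forcing extensions, the sets
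\[
T_{0}=\{x\in[\gamma]^{\omega}\mid\sup x\notin E\},\qquad T_{1}=\{L_{\delta}\mid\delta\in E\}
\]
are stationary in $[\gamma]^{\omega}$, and the generic scheme satisfies $(\ast)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A scheme whose length $\delta$ has cofinality $\omega$ can be extended by any ladder $C_{\delta}$. We are free to leave $\delta$ out of $E$, or to put it in with any countable cofinal $L_{\delta}$. In particular, $\mathbb{P}$ is $\sigma$-closed. A condition can be lengthened by recursion without adding points to $E$. At an ordinal of cofinality $\omega_{1}$, we use a tail of the club from Lemma \ref{Club} and the bounded case of Lemma \ref{Witness}. This proves the first point. For the second, take a decreasing sequence in $N$ below $p$ that meets all dense sets in $N$. Its union has length $\delta$, and we extend it in the two ways just described.

The second point implies that $T_{0}$ and $T_{1}$ are stationary in $V^{\mathbb{P}}$, and proper forcing preserves this. To prove $(\ast)$, let $\mc{F}$ be cofinal and choose, for each $\alpha<\gamma$, some $F_{\alpha}\in\mc{F}$ with all its intervals above $\alpha$. Since $T_{1}$ is stationary, there is $\delta\in E$ such that for all $\alpha\in L_{\delta}$, the endpoints of the intervals in $F_{\alpha}$ are in $L_{\delta}$. For each $s<\gamma$, we have $F_{\alpha}\cap\mc{Z}_{s}=\emptyset$ for all large enough $\alpha\in L_{\delta}$. This is trivial if $s<\delta$, and it follows from Lemma \ref{Basic}(1) if $s\geq\delta$. So $\mc{F}_{0}=\{F_{\alpha}\mid\alpha\in L_{\delta}\}$ is as required.
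\end{proof}

\begin{proposition}
\label{Top}Let $\dot{\mathbb{Q}}$ be a $\mathbb{P}$-name for a proper forcing. There is a name $\dot{\mathbb{R}}$ such that $\mathbb{P}\ast\dot{\mathbb{Q}}\ast\dot{\mathbb{R}}$ is proper and forces that $|\gamma|=\omega_{1}$ and that the generic scheme extends to a scheme of length $\gamma+1$.
\end{proposition}

\begin{proof}
The forcing $\dot{\mathbb{R}}$ has three steps.

\emph{Step 1.} Collapse $\gamma$ to $\omega_{1}$ with countable conditions, force \textsf{MA}$_{\omega_{1}}$ with a ccc partial order, and add a club in $\gamma$ as in Lemma \ref{Club}, with increasing enumeration $\langle\gamma_{\xi}\mid\xi<\omega_{1}\rangle$. The resulting model $V_{1}$ is a proper forcing extension of $V^{\mathbb{P}}$. By Lemma \ref{Poset}(3), $V_{1}$ satisfies $(\ast)$, and the set $S=\{\xi\mid\gamma_{\xi}\notin E\}$ is stationary there.

\emph{Step 2.} Shoot a club through $S$ with finite conditions, in the manner of Baumgartner \cite{Baumgartner}. A condition is a pair $(a,O)$, where $a\subseteq S$ is finite and $O$ is a finite collection of sets $(\xi,\eta]\subseteq\omega_{1}$, each disjoint from $a$. The order is reverse inclusion in both coordinates. The union $D$ of the first coordinates of the generic filter is closed and unbounded.

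Let $M$ be a countable elementary submodel containing $S$, with $\delta_{M}\in S$. Any condition in $M$ can be extended by adding $\delta_{M}$ to its first coordinate. If $q=(a,O)$ and $\delta_{M}\in a$, then each member of $O$ lies entirely below or entirely above $\delta_{M}$. Hence every extension in $M$ of $q_{M}=(a\cap M,O\cap M)$ is compatible with $q$. In particular, $q$ is $M$-generic, and $\omega_{1}$ is preserved.

We check that $(\ast)$ is preserved too. Suppose that $p$ forces that $\dot{\mc{F}}$ is cofinal. Take $M$ as above containing $p$, $\dot{\mc{F}}$ and the scheme, and add $\delta_{M}$ to $p$. We claim that the resulting condition forces that $\dot{\mc{F}}\cap M$ is the required countable subfamily. Let $q$ be any extension of it, and let $Z$ be a finite union of sets $\mc{Z}_{s}$ with $s<\gamma$. The family
\[
\mc{F}^{\prime}=\{F\mid\text{some extension of }q_{M}\text{ forces }F\in\dot{\mc{F}}\}
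\]
is cofinal and belongs to $M$. By $(\ast)$ in $V_{1}$ and elementarity, some $F\in\mc{F}^{\prime}\cap M$ is disjoint from $Z$. An extension of $q_{M}$ that forces $F\in\dot{\mc{F}}$ can be found in $M$, and it is compatible with $q$. This proves the claim.

\emph{Step 3.} Putting $C_{\gamma}=\{\gamma_{\xi}\mid\xi\in D\}$, we obtain a prescheme of length $\gamma+1$. Since $(\ast)$ holds, Lemma \ref{Witness} gives a ccc forcing that turns it into a scheme.

It remains to see that the whole iteration is proper in $V$. Let $N$ be a countable elementary submodel of a large $\mathsf{H}(\chi)$ that contains the iteration and a given condition. Extend the first coordinate to $p_{0}$ as in Lemma \ref{Poset}(2). Since $\dot{\mathbb{Q}}$ and Step 1 are proper, we can continue to an $N$-generic condition for the iteration up to $V_{1}$. If the generic filter $G$ contains this condition, then $N[G]$ and $N$ have the same ordinals. Therefore
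\[
\gamma_{\delta_{N}}=\sup(N\cap\gamma)\notin E,
\]
so $\delta_{N}\in S$. Adding $\delta_{N}$ to the coordinate of Step 2 makes it $N[G]$-generic. Step 3 is ccc, so all its conditions are generic.
\end{proof}

We can now prove our second main result.

\medskip

\begin{proof}
[Proof of Theorem \ref{MainPFA}]We show at the same time that $\mathbb{P}$ adds no new $\omega_{1}$-sequences of ordinals and that it forces \textsf{PFA}. Fix $p\in\mathbb{P}$, dense open sets $\mc{O}_{i}\subseteq\mathbb{P}$, a name $\dot{\mathbb{Q}}$ for a proper forcing, and names $\dot{\mc{D}}_{i}$ for dense subsets of $\dot{\mathbb{Q}}$, where $i<\omega_{1}$. Let $\dot{\mathbb{R}}$ be as in Proposition \ref{Top}. Apply Theorem \ref{Woodin} to the part of $\mathbb{P}\ast\dot{\mathbb{Q}}\ast\dot{\mathbb{R}}$ below $p$. We get a model $M$ that contains all these objects and a filter $G$.

Let $\pi:M\longrightarrow\overline{M}$ be the transitive collapse. Since $\omega_{1}\subseteq M$, the map $\pi$ fixes the members of $\mathbb{P}\cap M$, and $\pi(\gamma)=M\cap\omega_{2}$. The filter $\pi[G]$ is generic over $\overline{M}$. So in $\overline{M}[\pi[G]]$, the union of the first coordinates of $G$ extends to a scheme $p^{\ast}$ of length $\pi(\gamma)+1$. This transitive model computes $\omega_{1}$ correctly. Hence $p^{\ast}$ is a scheme in $V$, that is, a condition in $\mathbb{P}$. It extends $p$, it belongs to every $\mc{O}_{i}$, and it forces that the second coordinates of $G$ generate a filter on $\dot{\mathbb{Q}}$ that meets every $\dot{\mc{D}}_{i}$.

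Thus $\omega_{2}$ is preserved and \textsf{PFA} holds in $V^{\mathbb{P}}$. The generic scheme has length $\omega_{2}$, and its set $E$ is stationary because $T_{1}$ is. By Theorem \ref{NoCover}, in $V^{\mathbb{P}}$ there is an ultrafilter that meets every tall \textsf{P}-ideal.
\end{proof}

\section{Open Questions}

Both of our models of \textsf{MA} in which the cover exists use large cardinals.

\begin{problem}
What is the consistency strength of \textsf{MA} together with the statement that $\omega^{\ast}$ can be covered by nowhere dense \textsf{P}-sets?
\end{problem}

The gap in the end extensions was used in the proof of Lemma \ref{Hide}.

\begin{problem}
Does Theorem \ref{CoverSCC} remain true if the requirement $N^{\prime}\cap\alpha=N\cap\alpha$ is dropped from $\SCC$?
\end{problem}

Finally, it would be interesting to know how small the \textsf{P}-sets can be made.

\begin{problem}
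Does \textsf{MM} imply that every locally separable ultrafilter belongs to a ccc \textsf{P}-set?
\end{problem}

\end{document}
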